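\documentclass{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the weight bound for superregular matrices
and applications to convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix is superregular when every minor having a nonzero term in its
Leibniz expansion is nonzero. Almeida, Napp and Pinto proved that if an
$a\times b$ superregular matrix $B$ has no zero row and a vector $u$ has no
zero entry, then $Bu$ has at least $a-b+1$ nonzero entries. We prove this in
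one paragraph, over any field, by erasing a single entry and comparing ranks.
The proof needs no induction and no matching theory, and it shows that the
rows of $B$ annihilating $u$ are linearly independent. We also give short
proofs of the results that lead from this bound to convolutional codes of
largest distance for a given rate and given Forney indices, and we correct an
auxiliary claim about column reduced encoders.
\end{abstract}

\begin{keyword}
convolutional code \sep Forney indices \sep rank \sep superregular matrix

MSC: 94B10, 15B33, 15A03
\end{keyword}

\end{frontmatter}

\section{Introduction}

Conditions on the minors of a matrix are a standard source of codes with large
distance. For block codes one asks that no minor vanish, and this
characterizes the redundant part of a systematic encoder of a maximum distance
separable (MDS) code \cite{RL}. The matrices attached to convolutional codes
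contain zeros, so one can only ask for the nonvanishing of the minors that the
zeros do not force to vanish. Matrices with this property are called
\emph{superregular}. Gluesing-Luerssen, Rosenthal and Smarandache
\cite[Theorem 3.5]{GRS} related the property to weights of combinations of
columns in the lower triangular Toeplitz case. Arbitrary patterns of zeros
were allowed in \cite{ANP13,ANP16}. Essentially the same condition is known in
sparse matrix theory as the \emph{matching property} \cite{HM}.

The main theorem of Almeida, Napp and Pinto \cite[Theorem 3.1]{ANP16} gives a
weight bound for every pattern of zeros: $\wt(Bu)\geq a-b+1$ whenever $B$ is
an $a\times b$ superregular matrix without zero rows and $u$ has no zero
entry. Their proof takes several pages. It builds three sequences of index
sets, locates blocks of zeros by means of explicit permutations, and ends with
an infinite descent in three cases. The theorem is quoted in later work, for
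instance in \cite{AMN}, but we know of no other published proof. One can
shorten the argument by invoking Hall's marriage theorem \cite{Hall}, at the
price of leaving the combinatorial work to that theorem (see
Remark~\ref{hall}).

The proof given here does without that work. If the rows annihilating $u$ were
dependent, erasing one nonzero entry of a redundant row would raise their
rank. But erasing an entry creates no nonzero term in any minor, so it cannot
raise the rank of a superregular matrix.

This argument has classical relatives. Edmonds \cite{Edmonds} used the
relation between ranks and nonzero terms to treat matching theorems by linear
algebra. Perturbing a matrix of maximal rank is a familiar device in the study
of linear spaces of matrices \cite{Flanders}; see \cite{Lovasz,Weaver} for the
connection between such spaces and matchings. The proof in \cite{ANP16} also
uses, as ours does, that in a superregular matrix of rank $r$ no minor of
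order $r+1$ has a nonzero term. Our contribution is the observation that one
erased entry turns this fact into the whole theorem.

In \cite{ANP16} the weight bound serves to show that the distance bound of
\cite{McE,RS} for codes with prescribed Forney indices is attained. Later
criteria for optimal distance, under restrictions on the rate, appear in
\cite{ALPR,ALPS,LP}. We reprove the application as well. The construction, the
idea of isolating the term of least exponent in a minor, and the idea of
truncating a codeword all come from \cite{ANP13,ANP16}; we only simplify the
verifications. One assertion of \cite[Theorem 4.1]{ANP16}, that the encoder is
column reduced, needs an additional hypothesis (Example~\ref{counter}). This
affects neither the optimality of the code nor the explicit construction.
Statements of \cite{ANP16} are cited as in its arXiv version.

\section{Convolutional codes}\label{sec:codes}

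This section fixes the terminology for Section~\ref{sec:construction}. It is
not needed for the main theorem.

Let $\F$ be a finite field and $1\leq k<n$. A \emph{convolutional code}
$\mathcal C$ of rate $k/n$ is a submodule of $\F[z]^n$ of rank $k$. An
\emph{encoder} is a matrix $G(z)\in\F[z]^{n\times k}$ with
$\mathcal C=G(z)\F[z]^k$. The \emph{weight} $\wt$ of a constant vector is its
number of nonzero entries, and the weight of $\sum_t v_tz^t$ is
$\sum_t\wt(v_t)$. The \emph{distance} $\dist(\mathcal C)$ is the least weight
of a nonzero codeword.

\begin{definition}
Let $d_s$ be the degree of column $s$ of $G(z)$, and let $G^{hc}$ be the
constant matrix whose column $s$ is the coefficient of $z^{d_s}$ in that
column. The matrix $G(z)$ is \emph{column reduced} if $G^{hc}$ has rank $k$.
\end{definition}

Every code has a column reduced encoder, and the column degrees of such an
encoder depend, up to order, only on the code \cite{Forney}. They are the
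\emph{Forney indices}. Let $\nu$ be the least of them and $m$ its
multiplicity. These two numbers can be read from the codewords:
\begin{equation}\label{lowest}
\begin{split}
\nu&=\min\{\deg v(z) : 0\neq v(z)\in\mathcal C\},\\
m&=\dim_\F\{v(z)\in\mathcal C : \deg v(z)\leq\nu\}.
\end{split}
\end{equation}
Indeed, let $G(z)$ be column reduced and let $u(z)\neq0$ have entries of
degrees $e_1,\dots,e_k$, with $\deg 0=-\infty$. Then $G(z)u(z)$ has degree
exactly $\max_s(d_s+e_s)$, since its coefficient in that degree is $G^{hc}$
times a nonzero vector.

The space in (\ref{lowest}) is a block code of length $n(\nu+1)$ and dimension
$m$, so it contains a nonzero word vanishing in $m-1$ prescribed positions.
This gives the following known bound.

\begin{theorem}[\cite{McE,RS}]\label{upper}
If the least Forney index of a code $\mathcal C$ of rate $k/n$ is $\nu$, with
multiplicity $m$, then $\dist(\mathcal C)\leq n(\nu+1)-m+1$.
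\end{theorem}

When equality holds, $\mathcal C$ is called an \emph{optimal $(n,k,\nu,m)$
convolutional code}.

\section{Superregular matrices}\label{sec:superregular}

In this section we prove the weight bound, and then a criterion that produces
superregular matrices over finite fields.

A \emph{term} of the determinant of a square matrix $[\mu_{ij}]$ of order $m$
is a product $\mu_{1\sigma(1)}\cdots\mu_{m\sigma(m)}$, one for each
permutation $\sigma$. A minor is \emph{nontrivial} if at least one of its
terms is nonzero, and \emph{trivial} otherwise. A matrix is
\emph{superregular} if none of its nontrivial minors vanishes. Submatrices of
superregular matrices are superregular.

The next theorem is \cite[Theorem 3.1]{ANP16}, with linear independence added
to the conclusion.

\begin{theorem}\label{main}
Let $\F$ be any field, let $B\in\F^{a\times b}$ be a superregular matrix with
no zero row, and let $u\in\F^{b\times1}$ have no zero entry. Then the rows $x$
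of $B$ with $xu=0$ are linearly independent, and
\[
\wt(Bu)\geq a-b+1.
\]
\end{theorem}

\begin{proof}
Let $A$ be the submatrix formed by these rows, and let $r$ be its rank.
Suppose that a row $x$ of $A$ lies in the span of the other rows, so that this
span has dimension $r$. Replace one nonzero entry $x_j$ of $x$ by $0$,
obtaining a row $x'$ and a matrix $A'$. The other rows annihilate $u$, whereas
$x'u=-x_ju_j\neq0$, so $x'$ is outside their span and $A'$ has rank $r+1$.
Hence some minor of $A'$ of order $r+1$ has a nonzero term. This term avoids
the erased entry, so it is also a term of the corresponding minor of $A$. By
superregularity that minor is nonzero, which is impossible because $A$ has
rank $r$. Thus the rows of $A$ are independent. They lie in the hyperplane
$\{y:yu=0\}$, so there are at most $b-1$ of them; that is, $Bu$ has at most
$b-1$ zero entries.
\end{proof}

When the bound fails for a matrix, the proof finds a nontrivial minor that
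vanishes. Here is a small instance.

\begin{example}\rm
Over $\mathbb Q$, take $u=[1\;1\;1\;1]^\top$ and
\[
A=\begin{bmatrix}1&1&-1&-1\\1&-1&0&0\\2&-2&0&0\\3&-3&0&0\end{bmatrix},
\qquad
A'=\begin{bmatrix}1&1&-1&-1\\1&-1&0&0\\2&-2&0&0\\3&0&0&0\end{bmatrix}.
\]
Then $Au=0$. The determinant of $A$ is trivial, so its vanishing says nothing
about superregularity. The last row is redundant, and erasing its entry $-3$
raises the rank from $2$ to $3$. The minor of $A'$ on rows $1,2,4$ and columns
$1,2,3$ has a nonzero antidiagonal term. The same minor of $A$ is therefore
nontrivial, and it vanishes.
\end{example}

\begin{remark}\label{hall}\rm
This comparison is not used elsewhere. Hall's theorem \cite{Hall} says that if
a determinant is trivial, then for some $s$ there are $s$ columns whose
nonzero entries lie in fewer than $s$ rows (and likewise with rows and columns
exchanged). It yields the weight bound as follows. If $b$ rows annihilate $u$,
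choose among them a minimal nonempty set $R$ whose nonzero entries occupy at
most $|R|$ columns. By minimality they occupy exactly $|R|$ columns, and by
Hall's theorem the resulting minor is nontrivial. Yet it vanishes, since its
rows annihilate a part of $u$.

Conversely, Theorem~\ref{main} yields Hall's theorem, in the spirit of
\cite{Edmonds}. In a matrix with trivial determinant, replace the nonzero
entries by independent indeterminates. The new matrix is superregular and
singular. Take a nonzero kernel vector, with support $S$. By
Theorem~\ref{main}, at most $|S|-1$ rows have a nonzero entry in the columns
of $S$. So the one paragraph above replaces both the reduction to Hall's
theorem and the proof of Hall's theorem.
\end{remark}

We turn to the criterion \cite[Theorem 3.3]{ANP16}, which follows from an
exchange of two factors in a term.

\begin{theorem}\label{doubling}
Let $\alpha$ be a primitive element of $\F_{p^N}$, with $p$ prime. Let
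$B=[\mu_{ij}]$ be a matrix whose nonzero entries are written as
$\mu_{ij}=\alpha^{\beta_{ij}}$ with positive integers $\beta_{ij}$. Assume that
\begin{enumerate}
\item each zero entry has only zeros below it or only zeros to its left;
\item if one nonzero entry lies to the right of another in the same row, or
below it in the same column, then its exponent is at least twice as large.
\end{enumerate}
Define the exponent of a nonzero term as the sum, in $\mathbb Z$, of the
exponents of its factors. If $N$ exceeds the exponent of every nonzero term of
every minor, then $B$ is superregular.
\end{theorem}

\begin{proof}
We show by induction on the order $m$ that a nontrivial minor has exactly one
nonzero term of least exponent. This is clear for $m=1$. For $m>1$, number the
rows and columns of the minor from $1$ to $m$, and let $\mu_{mj}$ be the
leftmost nonzero entry of its last row. A nonzero term that avoids this entry
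has factors $\mu_{mj'}$ and $\mu_{ij}$ with $j'>j$ and $i<m$. Then
$\mu_{ij'}\neq0$ by the first condition, and by the second
\[
\beta_{mj}+\beta_{ij'}\leq\tfrac12\beta_{mj'}+\tfrac12\beta_{mj'}
<\beta_{mj'}+\beta_{ij}.
\]
So replacing $\mu_{mj'}\mu_{ij}$ by $\mu_{mj}\mu_{ij'}$ gives a nonzero term
of smaller exponent. Hence every term of least exponent uses the position
$(m,j)$, and the claim follows by deleting row $m$ and column $j$.

A nontrivial minor therefore equals $f(\alpha)$, where $f\in\F_p[X]$ has
degree less than $N$ and lowest coefficient $\pm1$. Since $\alpha$ has degree
$N$ over $\F_p$, we get $f(\alpha)\neq0$.
\end{proof}

\section{Constructions of optimal convolutional codes}\label{sec:construction}

Fix $k<n$ and integers $0\leq d_1\leq\dots\leq d_k$, whose distinct values are
$\nu_1<\dots<\nu_\ell$, with multiplicities $m_1,\dots,m_\ell$. We consider
matrices $G(z)=\sum_iG_iz^i\in\F[z]^{n\times k}$ such that, for all $i,r,s$,
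\begin{equation}\label{pattern}
(G_i)_{rs}\neq0\quad\Longleftrightarrow\quad 0\leq i\leq d_s.
\end{equation}
For $\epsilon\geq0$, let $\mathcal G(\epsilon)$ be the block matrix
$[G_{t-c}]$, with block rows $t=0,\dots,\nu_\ell+\epsilon$ from top to bottom
and block columns $c=\epsilon,\dots,0$ from left to right. Its entry in row
$(t,r)$ and column $(c,s)$ is $(G_{t-c})_{rs}$. It represents the encoding
map, because $v(z)=G(z)u(z)$ means $v_t=\sum_cG_{t-c}u_c$. Put
\[
D=n(\nu_1+1)-m_1,\qquad
\epsilon_0=\left\lceil\frac{D}{n-k}\right\rceil-1 .
\]

The following is \cite[Theorem 4.1]{ANP16}, with its assertion on column
reducedness corrected.

\begin{theorem}\label{optimal}
If $G(z)$ satisfies (\ref{pattern}) and $\mathcal G(\epsilon_0)$ is
superregular, then $\mathcal C=G(z)\F[z]^k$ is an optimal $(n,k,\nu_1,m_1)$
convolutional code. If moreover $\nu_\ell-\nu_1\leq\epsilon_0$, then $G(z)$ is
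column reduced.
\end{theorem}

\begin{proof}
Let $u(z)\neq0$ and $v(z)=G(z)u(z)$. We first show that $\wt(v(z))\geq D+1$.
Dividing by a power of $z$, we may assume $u_0\neq0$. Write $u_{cs}$ for entry
$s$ of $u_c$, and say that a nonzero $u_{cs}$ \emph{covers} the integers
$c,\dots,c+d_s$. Let $T\geq1$ be the largest integer not exceeding
$\epsilon_0+1$ such that $0,\dots,T-1$ are all covered.

Let $B$ be the submatrix of $\mathcal G(\epsilon_0)$ on the rows $(t,r)$ with
$t<T$ and the columns $(c,s)$ with $c<T$ and $u_{cs}\neq0$. Let $b$ be its
number of columns. By (\ref{pattern}), $B$ has no zero row, and it maps the
vector of these $u_{cs}$ to $(v_0,\dots,v_{T-1})$. Theorem~\ref{main} gives
\[
\wt(v(z))\geq nT-b+1.
\]
If $T=\epsilon_0+1$, then $nT-b\geq(n-k)T\geq D$. Otherwise $T$ is not
covered, so $T\geq\nu_1+1$ and every column $(c,s)$ of $B$ has $c+d_s<T$. This
leaves at most $T-\nu_1$ values of $c$ when $s\leq m_1$, and at most
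$T-\nu_1-1$ when $s>m_1$. Thus $b\leq m_1+k(T-\nu_1-1)$, and again
$nT-b\geq D$.

In particular $G(z)$ is injective, so $\mathcal C$ has rate $k/n$. Let $\nu$
be its least Forney index, with multiplicity $m$. Theorem~\ref{upper} gives
$D\leq n(\nu+1)-m$, that is, $n(\nu_1-\nu)\leq m_1-m$. As $m_1-m<n$, we have
$\nu\geq\nu_1$. The first $m_1$ columns of $G(z)$ are independent codewords of
degree $\nu_1$, so (\ref{lowest}) gives $\nu=\nu_1$ and $m\geq m_1$. The same
inequality now forces $m=m_1$, and $\mathcal C$ is optimal.

Finally, if $\nu_\ell-\nu_1\leq\epsilon_0$, then $G^{hc}$ is the submatrix of
$\mathcal G(\epsilon_0)$ on the rows $(\nu_\ell,r)$ and the columns
$(\nu_\ell-d_s,s)$. It is superregular and has no zero entry, so its rank is
$k$.
\end{proof}

The hypothesis $\nu_\ell-\nu_1\leq\epsilon_0$ is absent from
\cite[Theorem 4.1]{ANP16}. The next example shows that it cannot simply be
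dropped.

\begin{example}\label{counter}\rm
Over $\F_{257}$, let $G(z)$ be the $3\times2$ matrix with rows
$(1,\;x+x^2z+z^2)$ for $x=2,3,4$. Here $\nu_1=0$, $\nu_2=2$ and
$\epsilon_0=1$, and (\ref{pattern}) holds. All entries of $G^{hc}$ equal $1$,
so $G(z)$ is not column reduced.

Nevertheless $\mathcal G(1)$ is superregular. Its rows are
\[
(0,0,1,x),\quad(1,x,0,x^2),\quad(0,x^2,0,1),\quad(0,1,0,0)
\qquad(x=2,3,4).
\]
Below, $x,y,w\in\{2,3,4\}$ and $x\neq y$. Rows of the fourth kind have one
nonzero entry, and only rows of the first kind meet the third column. Laplace
expansion therefore removes the rows of these two kinds from a nontrivial
minor, producing factors $\pm1$, $x$ or $x-y$. What remains, if anything, is a
nontrivial minor of the $6\times3$ matrix with rows $(1,x,x^2)$ and
$(0,x^2,1)$. Up to sign, such a minor is one of
\[
1,\ \ 2,\ \ x,\ \ x^2,\ \ x-y,\ \ x^2-y^2,\ \ xy(x-y),\ \
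x(xw^2-1),\ \ (x-y)\bigl((x+y)w^2-1\bigr).
\]
These are nonzero integers of absolute value at most $252$, so they are
nonzero in $\F_{257}$.
\end{example}

The explicit encoder of \cite{ANP16} needs no additional hypothesis. For a
prime $p$ and a primitive element $\alpha$ of $\F=\F_{p^N}$, it is given by
\begin{equation}\label{encoder}
(G_i)_{rs}=
\begin{cases}
\alpha^{2^{ni+r+s-2}}&\text{if }0\leq i\leq d_s,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We recover \cite[Corollary 4.2]{ANP16} with the same requirement on $N$.

\begin{corollary}
Let $G(z)$ be given by (\ref{encoder}), and let $N$ exceed the exponent of
every nonzero term of every minor of $\mathcal G(\epsilon_0)$. Then
$G(z)\F[z]^k$ is an optimal $(n,k,\nu_1,m_1)$ convolutional code whose Forney
indices are $d_1,\dots,d_k$.
\end{corollary}

\begin{proof}
A zero of $\mathcal G(\epsilon_0)$ in row $(t,r)$ and column $(c,s)$ has
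either $t<c$, and then only zeros to its left, or $t>c+d_s$, and then only
zeros below it. A nonzero entry has exponent $2^{(nt+r)+(s-nc)-2}$. The
integer $nt+r$ increases strictly from top to bottom, and $s-nc$ increases
strictly from left to right because $k<n$. So $\mathcal G(\epsilon_0)$ is
superregular by Theorem~\ref{doubling}, and the code is optimal by
Theorem~\ref{optimal}.

The top $k\times k$ block of $G^{hc}$ has no zero entry, and its exponents
$2^{nd_s+r+s-2}$ at least double along rows and columns. Every term of every
minor of this block has exponent at most
\[
\sum_{s=1}^k2^{n\nu_\ell+k+s-2}<2^{n\nu_\ell+2k-1}\leq2^{n\nu_\ell+n+k-2}<N,
\]
where the last inequality holds because $(G_{\nu_\ell})_{nk}$ is an entry of
$\mathcal G(\epsilon_0)$. By Theorem~\ref{doubling} the block is nonsingular.
Hence $G(z)$ is column reduced, and its column degrees are the Forney indices.
\end{proof}

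\section{Conclusion}

The weight bound of Almeida, Napp and Pinto follows from the fact that erasing
an entry cannot raise the rank of a superregular matrix. Combined with one
exchange of factors and one count of columns, it gives a short proof that
optimal convolutional codes exist, over sufficiently large finite fields of
any characteristic, for every rate $k/n<1$ and all Forney indices.

\end{document}
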